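\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\imagi{\mathrm{i}}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\R{\mathbb{R}}
\newtheorem{result}{Result}

\title{Nonperturbative charge screening and the vanishing of supercritical point charges in the Abelian Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We treat the screening of static charges in the classical Abelian Higgs model without expanding in the charge and without assuming any symmetry. Every bounded, compactly supported source has a unique nodeless static solution. This solution is the ground state, screens the charge exactly, and obeys the same sharp bound on local screening as the linearised theory. We then let the radius $\eps$ of a source of charge $q$ tend to zero. For $|eq|\le 2\pi$ a unique point-charge solution is approached. For $|eq|>2\pi$ the charge disappears: the remaining fields are of Yukawa form, with amplitudes that vanish logarithmically in $\eps$. The leading force between such sources is independent of the magnitudes of their charges. In terms of the scalar and vector masses, like charges attract at every fixed distance if $m_s\le\sqrt2\,m_A$, and repel at every fixed distance if $m_s\ge 2m_A$.
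\end{abstract}

That a charged condensate makes the electromagnetic interaction short-ranged is the observation from which the Higgs mechanism grew \cite{anderson,higgs}. The simplest test of it is to place a fixed charge in the Higgs vacuum and to ask how much of the charge can be seen from a distance.

Ishihara and Ogawa \cite{IO} studied this question for spherical sources, numerically and by approximations. Forg\'acs and Luk\'acs \cite{FL} derived global screening from Gauss' theorem and the asymptotic form of the fields, and computed local screening, effective charges and forces in an expansion in the charge. For a point charge with $\kappa=eq/4\pi>1/2$, both papers give a scalar field that oscillates infinitely often near the source. More recently, screening by a displaced Higgs field has been applied to astronomical bodies \cite{CST}.

In \emph{massless} scalar electrodynamics, totally screened solutions for strong sources go back to Mandula \cite{mandula}. Aharony, Cuomo, Komargodski, M\'ezei and Raviv-Moshe \cite{ACKMR1,ACKMR2} showed, by renormalisation group arguments and numerical solutions, that a scalar cloud screens a charge with $\kappa>1/2$ in that theory. They also analysed the tail of the cloud (Secs.\ 2.3 and 2.4 of Ref.\ \cite{ACKMR2}). This picture underlies our Sec.\ \ref{ssec:super}, and we claim no novelty for logarithmic tails as formal asymptotics of the massless radial equations. To our knowledge, however, there has been no proof of screening in the Higgs phase at arbitrary charge, and the point limit of the ground state has not been determined there.

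The present paper supplies both. We first prove global and local screening for sources of any strength and shape. Our main result is that the point limit is discontinuous at $\kappa=1/2$. Up to and including this value, the whole charge survives. Above it, the ground state tends to the vacuum, and not to an oscillating solution. For instance, if $\beta=2m_s^2/m_A^2>4$, then in units $e=\eta=1$ a supercritical positive source of radius $\eps\to0$ leaves behind
\[
 A_0\simeq\sqrt{\frac{\beta-4}{8\log(1/\eps)}}\;\frac{\e^{-m_Ar}}{r}\,,\qquad
 |\phi|-1\simeq\frac{1}{2\sqrt{\log(1/\eps)}}\;\frac{\e^{-m_sr}}{r}\,,
\]
whatever its charge and profile. We obtain the corresponding laws for all $\beta>0$ and any number of sources, together with the forces between the sources.

The material is arranged as follows. Sec.\ \ref{sec:model} fixes the notation. Sec.\ \ref{sec:static} deals with extended sources, and Sec.\ \ref{sec:point} with the point limit and the interaction of charges, after which we conclude. Appendix \ref{app:exist} contains the existence proof. Appendix \ref{app:neck} justifies the reduction to ordinary differential equations near a supercritical source, and Appendix \ref{app:flow} solves these equations asymptotically.

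\section{The model considered}\label{sec:model}

The Lagrangian is
\begin{equation}
 \mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+(D_\mu\phi)^*D^\mu\phi-\frac{\lambda}{4}(|\phi|^2-\eta^2)^2-A_0\rho\,,
\end{equation}
with $D_\mu=\partial_\mu-\imagi eA_\mu$ and $\lambda>0$. We use the rescaled units of Ref.\ \cite{FL}, in which $e=\eta=1$, the potential is $V(|\phi|)=\frac\beta4(|\phi|^2-1)^2$ with $\beta=\lambda/e^2$, and the masses are $m_A=\sqrt2$ and $m_s=\sqrt\beta$. The external charge density $\rho$ is time-independent and bounded, and has compact support.

For static, purely electric fields in the unitary gauge we write $A_0=a$ and $\phi=f=1+h$ (the field $\chi$ of Ref.\ \cite{FL} is $\sqrt2h$). The field equations are
\begin{align}
 -\Delta a+2f^2a&=\rho\,,\label{eq:a}\\
 \Delta f&=\Big[\frac\beta2(f^2-1)-a^2\Big]f\,.\label{eq:f}
\end{align}
The electric field is ${\bf E}=-\nabla a$, and the total charge density is $\rho_{\rm tot}=\rho-2f^2a=-\Delta a$. By a \emph{nodeless solution} we mean one with $f>0$ and $(f,a)\to(1,0)$ at infinity, whose second derivatives lie in $L^p_{\rm loc}$ for all finite $p$. It is smooth outside the support of $\rho$. We write $G_m=\e^{-mr}/(4\pi r)$, and $\|\cdot\|$ for the $L^2$ norm.

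Besides the maximum principle, we use three standard facts \cite{GT,LL}.
\begin{itemize}
\item \emph{Harnack's inequality.} If $u>0$ and $|\Delta u|\le Mu/s^2$ in a ball of radius $2s$, then $s|\nabla\log u|\le C(M)$ in the concentric ball of radius $s$.
\item \emph{Compactness.} A locally bounded family of functions with locally bounded Laplacians is precompact in $C^1_{\rm loc}$.
\item \emph{Hardy's inequality.} One has $\kappa^2\int\varphi^2/r^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(\R^3\setminus\{0\})$ if and only if $|\kappa|\le1/2$.
\end{itemize}

\section{Static solutions}\label{sec:static}

A nodeless solution is constructed for every $\rho$ in Appendix \ref{app:exist}. Here we derive its properties. The arguments of Secs.\ \ref{ssec:local} and \ref{ssec:energy} rest on convexity in $f^2$, an idea taken from Thomas--Fermi--von Weizs\"acker theory \cite{BBL} and from Ref.\ \cite{BO}.

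\subsection{Asymptotic behaviour}\label{ssec:asy}

By Eq.\ \eqref{eq:f}, $f$ is superharmonic wherever $f<1$, so that this set is empty. Thus $2f^2\ge m_A^2$ and $\Delta h\ge m_s^2h-fa^2$, and the maximum principle gives
\begin{equation}\label{eq:basic}
 f\ge1\,,\qquad |a|\le G_{m_A}*|\rho|\,,\qquad 0\le h\le G_{m_s}*(fa^2)\,.
\end{equation}
Hence $a$, $h$ and their gradients decay exponentially. The argument of Ref.\ \cite{FL} now applies with no assumption on the asymptotics: Gauss' theorem yields $\int\rho_{\rm tot}=0$.

Two further consequences of Eq.\ \eqref{eq:f} will be needed. The first is a \emph{comparison rule}. Let $\Omega$ be $\R^3$ or the exterior of finitely many balls, and let $w>0$ be superharmonic in $\Omega$ and continuous up to the boundary. Then
\begin{equation}\label{eq:comp}
 |a|\le\sqrt{\beta/2}\;w\ \text{ in }\Omega\,,\quad h\le w\ \text{ on }\partial\Omega
 \quad\Longrightarrow\quad h\le w\ \text{ in }\Omega\,.
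\end{equation}
Indeed, where $h>w$ one has $\Delta h\ge f(\beta h^2/2-a^2)>0$, so $h-w$ is subharmonic there and cannot be positive.

The second follows by expanding $\int f^2|\nabla(\varphi/f)|^2\ge0$. For Lipschitz $\varphi$ of compact support,
\begin{equation}\label{eq:pos}
 \int a^2\varphi^2\le\int\Big(|\nabla\varphi|^2+\frac\beta2f^2\varphi^2\Big)\,.
\end{equation}

\subsection{Uniqueness and local screening}\label{ssec:local}

Consider two nodeless solutions, with sources $\rho_1$ and $\rho_2$. Put $n_\pm=f_1^2\pm f_2^2$, $\ell=\log(f_1/f_2)$, $\delta a=a_1-a_2$ and $\delta\rho=\rho_1-\rho_2$. Since $\nabla n_-=n_+\nabla\ell+n_-\nabla\log(f_1f_2)$, the field equations give
\begin{align*}
 \nabla\cdot(n_-\nabla\ell)&=n_+|\nabla\ell|^2+\frac\beta2n_-^2-n_-(a_1^2-a_2^2)\,,\\
 \nabla\cdot(\delta a\,\nabla\delta a)&=|\nabla\delta a|^2+n_+\delta a^2+n_-(a_1^2-a_2^2)-\delta\rho\,\delta a\,.
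\end{align*}
The indefinite terms cancel in the sum:
\begin{equation}\label{eq:ident}
 n_+|\nabla\ell|^2+\frac\beta2n_-^2+|\nabla\delta a|^2+n_+\delta a^2
 =\delta\rho\,\delta a+\nabla\cdot(n_-\nabla\ell+\delta a\,\nabla\delta a)\,.
\end{equation}
Integrating with $\delta\rho=0$ shows that the nodeless solution is unique.

Next take for the second solution the translate of the first by $s$ along the $i$th axis. We integrate Eq.\ \eqref{eq:ident}, use $n_+\ge m_A^2$, divide by $s^2$ and let $s\to0$, which is allowed because $a\in H^2$. Summing over $i$ gives
\begin{equation}\label{eq:loc0}
 \|\rho_{\rm tot}\|^2+m_A^2\|{\bf E}\|^2\le\int\rho\,\rho_{\rm tot}\,.
\end{equation}
If $\nabla\rho\in L^2$, the right-hand side equals $-\int{\bf E}\cdot\nabla\rho$, which is at most $m_A^2\|{\bf E}\|^2+\|\nabla\rho\|^2/(4m_A^2)$. Therefore
\begin{equation}\label{eq:loc}
 \|\rho_{\rm tot}\|\le\frac{1}{2m_A}\,\|\nabla\rho\|\,.
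\end{equation}
A source that varies slowly on the scale $1/m_A$ is thus cancelled locally, \emph{however strong it is}.

The constant in Eq.\ \eqref{eq:loc} is optimal. Take $\rho=\tau\rho_1$ with $\tau\to0$. Eq.\ \eqref{eq:basic} gives $\sup|a|=O(\tau)$, and Eq.\ \eqref{eq:ident}, with the vacuum as the second solution, gives $\|f^2-1\|=O(\tau)$. In Fourier space, then, $\tilde\rho_{\rm tot}=k^2\tilde\rho/(k^2+m_A^2)$ up to $O(\tau^2)$ in $L^2$. Equality is approached when $\tilde\rho_1$ concentrates at $|k|=m_A$.

\subsection{Minimum of the energy}\label{ssec:energy}

Consider arbitrary Cauchy data $(\phi,\Pi=D_0\phi,{\bf A},{\bf E})$, with $\phi,{\bf A}\in H^1_{\rm loc}$, which satisfy Gauss' law $\nabla\cdot{\bf E}=\rho+2\,{\rm Im}(\phi^*\Pi)$ and have finite energy
\[
 H=\int\Big(|\Pi|^2+|{\bf D}\phi|^2+V+\frac12{\bf E}^2+\frac12{\bf B}^2\Big)\,.
\]
Let $g=|\phi|$. Then $|\nabla g|\le|{\bf D}\phi|$ and $g-1\in H^1$. Define
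\begin{equation}\label{eq:S}
 \cS[g,u]=\int\Big(|\nabla g|^2+V(g)-\frac12|\nabla u|^2-g^2u^2+\rho u\Big)\,.
\end{equation}
Multiplying Gauss' law by the static potential $a$ and completing squares, we get
\begin{equation}
 H=\cS[g,a]+\int\Big(|\Pi+\imagi a\phi|^2+\frac12|{\bf E}+\nabla a|^2+\frac12{\bf B}^2+|{\bf D}\phi|^2-|\nabla g|^2\Big)\,.
\end{equation}
Multiplying Eq.\ \eqref{eq:f} by $(g^2-f^2)/f$ and integrating, we get
\begin{equation}
 \cS[g,a]=\cS[f,a]+\int\Big(f^2|\nabla(g/f)|^2+\frac\beta4(g^2-f^2)^2\Big)\,.
\end{equation}
Thus $H\ge\cS[f,a]$. Equality requires $g=f$, $|{\bf D}\phi|=|\nabla f|$, $\Pi=-\imagi a\phi$ and ${\bf E}=-\nabla a$, that is, the static solution up to a gauge transformation.

\subsection{Strong sources}\label{ssec:strong}

In perturbation theory the far field is proportional to the charge \cite{FL}. We now show that the exact one saturates. (Bounds independent of the nuclear charge are familiar in atomic models \cite{solovej}.)

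Let $x$ be at distance $d>0$ from the support of $\rho$. Let $\xi$ equal $1$ within distance $d/2$ of $x$, and decrease linearly to $0$ at distance $d$. Eq.\ \eqref{eq:a} gives
\[
 \int\big(|\nabla(a\xi^2)|^2+2f^2a^2\xi^4\big)=4\int a^2\xi^2|\nabla\xi|^2\,.
\]
With $K=\max(1,\beta/4)$, Eq.\ \eqref{eq:pos} for $\varphi=a\xi^2$ therefore yields $\int a^4\xi^4\le4K\int a^2\xi^2|\nabla\xi|^2$. By the Cauchy--Schwarz inequality, $\int a^4\xi^4\le16K^2\int|\nabla\xi|^4$. As $a^4$ is subharmonic outside the source, the mean value inequality on the inner ball gives $a(x)^4\le1792K^2/d^4$, so
\begin{equation}\label{eq:univ}
 |a(x)|\le 7\sqrt K/d\,.
\end{equation}
For a source contained in the ball $r\le R_s$, comparison with a Yukawa field then gives
\begin{equation}\label{eq:univ2}
 |a|\le7\sqrt K\,(R_s+1)\,\frac{\e^{-m_A(r-R_s-1)}}{r}\,,\qquad r\ge R_s+1\,.
\end{equation}
The findings of this section can be summarised as follows.

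\begin{result}
For every $\beta>0$ and every bounded, compactly supported $\rho$, there is exactly one nodeless solution. Up to gauge transformations it is the only minimiser of the energy under Gauss' law. Its total charge vanishes, it satisfies the local screening bounds \eqref{eq:loc0} and \eqref{eq:loc}, and it obeys the charge-independent bounds \eqref{eq:univ} and \eqref{eq:univ2}.
\end{result}

\section{Point sources}\label{sec:point}

We define point sources at distinct positions $x_1,\dots,x_N$ as the limit $\eps\to0$ of
\begin{equation}\label{eq:src}
 \rho=\sum_j\rho_j\,,\qquad\rho_j(x)=\eps^{-3}\varrho_j\Big(\frac{x-x_j}{\eps}\Big)\,,\qquad\int\varrho_j=q_j=4\pi\kappa_j\,.
\end{equation}
Each profile $\varrho_j$ is bounded, is supported in the unit ball, and has a fixed sign $\sigma_j$. The homogeneous sphere of Refs.\ \cite{IO,FL} is an example. We put $r_j=|x-x_j|$ and $L=\log(1/\eps)$. From now on $\eps$ is small, and $C$, $c$ denote positive constants independent of $\eps$. They may depend on $\beta$, the profiles and the positions.

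We split the potential of the ground state as $a=\sum_ja_j$, where $a_j$ is the decaying solution of $(-\Delta+2f^2)a_j=\rho_j$. By the maximum principle,
\begin{equation}\label{eq:apriori}
 0<\sigma_ja_j\le G_{m_A}*|\rho_j|\le\frac{C}{r_j+\eps}\,,\qquad h\le\sum_j\frac{C}{r_j+\eps}\,.
\end{equation}
The last bound is the rule \eqref{eq:comp} with $w=C\sum_j(r_j^2+\eps^2)^{-1/2}$.

\subsection{Subcritical and critical charge}\label{ssec:sub}

Take one source at the origin, with $0<\kappa\le1/2$. Let $p=\frac12-\sqrt{\frac14-\kappa^2}$, so that $p(1-p)=\kappa^2$. With the probability density $\mu=\rho/q$, define $\psi=\mu*r^{-p}$. H\"older's inequality and $a\le\kappa\,\mu*r^{-1}$ give
\[
 -\Delta\psi=\kappa^2\,\mu*r^{-p-2}\ge\kappa^2(\mu*r^{-1})^2\,(\mu*r^{-p})\ge a^2\psi\,.
\]
On the other hand $-\Delta f\le a^2f$, so $\nabla\cdot[\psi^2\nabla(f/\psi)]\ge0$. On the unit sphere $f/\psi\le C$ by Eq.\ \eqref{eq:apriori}. Hence $f\le C\psi\le Cr^{-p}$ in the unit ball.

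The solutions are precompact in $C^1_{\rm loc}(\R^3\setminus\{0\})$, and $f^2a\le Cr^{-2}$ for $r<1$. By dominated convergence, any limit satisfies $-\Delta a+2f^2a=q\delta^{(3)}$. Consequently
\begin{equation}\label{eq:ptbc}
 a=\frac{\kappa}{r}+O(|\log r|)\,,\qquad1\le f\le Cr^{-p}\qquad(r\to0)\,.
\end{equation}
The limit tends to the vacuum at infinity by Eq.\ \eqref{eq:apriori}, and does so exponentially, as in Sec.\ \ref{ssec:asy}.

Suppose there are two such solutions. Multiply Eq.\ \eqref{eq:ident} by $\zeta^2$, where $\zeta$ vanishes for $r<s^2$, equals $1$ for $r>s$, and is linear in $\log r$ in between. Integrate by parts, and use $|n_-|\le n_+$ and the Cauchy--Schwarz inequality. The integral of $\zeta^2$ times the left-hand side is then at most
\[
 C\int(n_++\delta a^2)|\nabla\zeta|^2\le C\int\frac{|\nabla\zeta|^2}{r}=\frac{4\pi C}{|\log s|}\,,
\]
which vanishes as $s\to0$. The two solutions coincide, and we have shown the following.

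\begin{result}
For a single source with $0<\kappa\le1/2$, the ground state converges in $C^1_{\rm loc}(\R^3\setminus\{0\})$, as $\eps\to0$, to the unique nodeless solution on $\R^3\setminus\{0\}$ obeying Eq.\ \eqref{eq:ptbc}. The limit carries the full point charge $q$, is independent of the profile, and is spherically symmetric.
\end{result}

The exponent $-p$ is the one imposed as a boundary condition in Refs.\ \cite{IO,FL}.

For $\kappa>1/2$, in contrast, there is no solution with $f>0$ for $r>0$, $ra\to\kappa$ as $r\to0$, and locally finite induced charge. For such a solution $f^2/r$ would be integrable at the origin. Insert $s^{-1/2}\varphi(x/s)$, with $\varphi\in C_c^\infty(\R^3\setminus\{0\})$, into Eq.\ \eqref{eq:pos}. The last term is bounded by $C\int_{r<Cs}f^2/r$, which tends to zero with $s$. What is left is Hardy's inequality with $\kappa>1/2$, a contradiction.

\subsection{Supercritical charges}\label{ssec:super}

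Let now $|\kappa_j|>1/2$ for all $j$. We study one of the sources, write $r=r_j$, and take $\sigma_j=+1$, reversing all charges if necessary.

The first step is to show that a dense cloud forms:
\begin{equation}\label{eq:cloud}
 f\ge c/\eps\qquad\text{on the sphere }r=\e\,\eps\,.
\end{equation}
The rescaled fields $\tilde f(y)=\eps f(x_j+\eps y)$ and $\tilde a(y)=\eps a(x_j+\eps y)$ are uniformly bounded by Eq.\ \eqref{eq:apriori}, and $|\Delta\tilde f|\le C\tilde f$. If Eq.\ \eqref{eq:cloud} failed along a sequence $\eps\to0$, Harnack's inequality would give $\tilde f\to0$ locally uniformly. Any limit of $\tilde a$ would then solve $-\Delta\Phi=\varrho_j$ and be $O(1/|y|)$, so it would be the Coulomb potential $\Phi=\kappa_j/|y|+O(|y|^{-2})$. Eq.\ \eqref{eq:pos} would become $\int\Phi^2\varphi^2\le\int|\nabla\varphi|^2$. Dilating $\varphi$ to large scales gives Hardy's inequality with $\kappa_j>1/2$, which is false. This proves Eq.\ \eqref{eq:cloud}.

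Fix $r_0\le1$ such that the distances between the sources are at least $4r_0$. In the region $\e\,\eps\le r\le r_0$ introduce
\[
 t=\log(r/\eps)\,,\qquad\cA=ra_j\,,\qquad\cF=rf\,,\qquad\cD=\partial_t^2-\partial_t+\Delta_{S^2}\,.
\]
The field equations become
\begin{equation}\label{eq:cyl}
 \cD\cA=2\cF^2\cA\,,\qquad\cD\cF=\Big[\frac\beta2(\cF^2-r^2)-(ra)^2\Big]\cF\,,\qquad ra=\cA+O(r)\,.
\end{equation}
By Eq.\ \eqref{eq:apriori}, $\cA$ and $\cF$ are bounded. By Harnack's inequality, so are the derivatives of their logarithms with respect to $t$ and the angles. In particular, each is comparable to its angular mean, which we denote by a bar. A prime stands for $\d/\d t$.

The cloud has a long tail. We have $\cD\cF\le\frac\beta2\cF^3$, while $\cF_0=c/\sqrt t$ satisfies $\cD\cF_0\ge\frac\beta2\cF_0^3$ if $c^2\le1/\beta$. For small $c$, $\cF\ge\cF_0$ holds at $t=1$ by Eq.\ \eqref{eq:cloud}, and at $r=r_0$ because $f\ge1$. Since $\cF_0-\cF$ cannot have a positive interior maximum,
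\begin{equation}\label{eq:lower}
 \cF\ge c/\sqrt t\,.
\end{equation}
Also, $\cA$ is bounded below at any fixed $t$, uniformly in $\eps$. This is because $f\le C/\eps$ implies $a_j\ge G_{C/\eps}*\rho_j$.

The quantities to follow are the electric and scalar fluxes
\begin{equation}\label{eq:flux}
 P=\bar\cA-\bar\cA'=-r^2\partial_r\bar a_j\,,\qquad S=\bar\cF-\bar\cF'=-r^2\partial_r\bar h\,.
\end{equation}
For a single source, $4\pi P$ is the total charge within radius $r$. Averaging Eqs.\ \eqref{eq:cyl} gives the exact relations
\begin{equation}\label{eq:exactflow}
 P'=-2\,\overline{\cF^2\cA}\,,\qquad S'=\overline{(ra)^2\cF}-\frac\beta2\,\overline{\cF^3}+\frac\beta2r^2\bar\cF\,.
\end{equation}

Let $t_k=L-k\log L$, which corresponds to $r=L^{-k}$. In Appendix \ref{app:neck} we prove that there are $\gamma\in(0,1/4]$ and $T$, independent of $\eps$, such that for both $U=\cA$ and $U=\cF$
\begin{equation}\label{eq:round}
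 \frac{|\bar U'|}{\bar U}+\Big[\,\overline{(U/\bar U-1)^2}\,\Big]^{1/2}\le C\theta\,,\qquad\theta=t^{-2\gamma}\,,\qquad T\le t\le t_4\,.
\end{equation}
Since $U/\bar U$ is bounded, we may replace $\cA$ by $P$ and $\cF$ by $S$ in the averages in Eqs.\ \eqref{eq:exactflow}, with relative errors $O(\theta)$. Moreover $r\le L^{-4}\le C\theta S^2$ by Eq.\ \eqref{eq:lower}. For $X=P^2$ and $Y=S^2$ we thus obtain the flow equations
\begin{equation}\label{eq:flow}
 \frac{X'}{X}=-4Y\,[1+O(\theta)]\,,\qquad\frac{Y'}{Y}=2X-\beta Y+O(\theta)(X+Y)\,.
\end{equation}
They are solved in Appendix \ref{app:flow}. With $b=\min(\beta,4)$, the outcome is
\begin{equation}\label{eq:laws}
 Y=\frac{1+o(1)}{bt}\,,\qquad
 X\;\begin{cases}
 =\dfrac{\beta-4}{8t}\,[1+o(1)]\,,&\beta>4\,,\\[2ex]
 =\dfrac{1+o(1)}{2t\log t}\,,&\beta=4\,,\\[2ex]
 \asymp t^{-4/\beta}\,,&\beta<4\,.
 \end{cases}
\end{equation}
Here $o(1)\to0$ as $t\to\infty$, uniformly in $\eps$ on the range $t\le t_4$, and $\asymp$ means that the ratio lies between $c$ and $C$.

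\subsection{The field at finite distances}\label{ssec:far}

Let $r_*=L^{-4}$, and let $\alpha_j$ be the flux $-r_j^2\partial_{r_j}\bar a_j$ at $r_j=r_*$. As $t_4/L\to1$, the value of $\alpha_j^2$ is given by Eq.\ \eqref{eq:laws} with $t=L$. In all cases $|\alpha_j|\le CL^{-1/2}$.

On the sphere $r_j=r_*$ we have $|a_j|\le C|\alpha_j|/r_*$ and $h\le CL^{-1/2}/r_*$. The subharmonicity of $|a_j|$ and the rule \eqref{eq:comp} extend these bounds to the exterior of all $N$ spheres:
\begin{equation}\label{eq:outer}
 |a_j|\le\frac{C|\alpha_j|}{r_j}\,,\qquad h\le\frac{C}{\sqrt L}\sum_k\frac1{r_k}\,.
\end{equation}
Hence $a_j/\alpha_j$ and $\sqrt L\,h$ are precompact in $C^1_{\rm loc}$ away from the points $x_k$. Their limits solve the free equations with masses $m_A$ and $m_s$, respectively, and inherit the bounds \eqref{eq:outer}. A limit of $a_j/\alpha_j$ is therefore a multiple of $\e^{-m_Ar_j}/r_j$, and a limit of $\sqrt L\,h$ is a combination of the functions $\e^{-m_sr_k}/r_k$.

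The coefficients are fixed by the fluxes. We integrate $\Delta a_j=2f^2a_j$ and $|\Delta h|\le C(h+h^3+a^2+a^2h)$ over the shell $r_*<r_j<r$, where $r\le r_0$. By Eq.\ \eqref{eq:outer},
\[
 \frac{|P(r)-P(r_*)|}{|\alpha_j|}+\sqrt L\,|S(r)-S(r_*)|\le C\Big(r^2+\frac1{\sqrt L}+\frac{\log L}{L}\Big)\,.
\]
Letting first $\eps\to0$ and then $r\to0$, we find that the coefficients are $1$ and $1/\sqrt b$, respectively. They do not depend on the subsequence, and so we arrive at our main result.

\begin{result}\label{res:main}
Let $\beta>0$, $b=\min(\beta,4)$, and $|\kappa_j|>1/2$ for all $j$. As $\eps\to0$, the ground state of the source \eqref{eq:src} tends to the vacuum. More precisely, $a=\sum_ja_j$ and, in $C^1_{\rm loc}(\R^3\setminus\{x_1,\dots,x_N\})$,
\begin{equation}\label{eq:main}
 \frac{a_j}{\alpha_j}\to\frac{\e^{-m_Ar_j}}{r_j}\,,\qquad\sqrt{bL}\,(f-1)\to\sum_j\frac{\e^{-m_sr_j}}{r_j}\,.
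\end{equation}
The effective charges $4\pi\alpha_j$ have the signs of the $q_j$, and
\begin{equation}\label{eq:alpha}
 \alpha_j^2\sim\frac{\beta-4}{8L}\ \ (\beta>4)\,,\qquad
 \alpha_j^2\sim\frac{1}{2L\log L}\ \ (\beta=4)\,,\qquad
 \alpha_j^2\asymp L^{-4/\beta}\ \ (\beta<4)\,.
\end{equation}
\end{result}

The transition is visible in the radius $R_c$ within which $90\%$ of a single charge is screened, a quantity studied numerically in Ref.\ \cite{FL}. For $\kappa\le1/2$, the induced charge within radius $r<1$ is at most $Cr$ in modulus, so $R_c\ge c$. For $\kappa>1/2$, Eq.\ \eqref{eq:laws} gives $R_c\le C\eps$.

\subsection{Interaction of supercritical charges}\label{ssec:force}

The force on the $j$th source is ${\bf K}_j=\int\rho_j{\bf E}$. By the field equations, the stress tensor
\[
 \Theta_{il}=2\partial_if\,\partial_lf-\partial_ia\,\partial_la-\delta_{il}\Big(|\nabla f|^2+V-\frac12|\nabla a|^2-f^2a^2\Big)
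\]
satisfies $\partial_l\Theta_{il}=\rho\,\partial_ia$. Thus ${\bf K}_j$ is minus the flux of $\Theta$ through the fixed sphere $r_j=r_0$. By Result \ref{res:main}, $L\Theta$ converges uniformly on this sphere to the quadratic stress tensor of the free fields
\[
 \hat a=\sqrt{\frac{(\beta-4)_+}{8}}\sum_k\sigma_k\frac{\e^{-m_Ar_k}}{r_k}\,,\qquad\hat h=\frac1{\sqrt b}\sum_k\frac{\e^{-m_sr_k}}{r_k}\,,
\]
where $x_+=\max(x,0)$. The divergence of this tensor is
\[
 \partial_i\hat a\,(m_A^2-\Delta)\hat a-2\,\partial_i\hat h\,(m_s^2-\Delta)\hat h\,.
\]
Terms involving only the $j$th source have zero flux by spherical symmetry. Terms involving only the other sources are divergence-free inside the sphere. The flux of the cross terms is read off from the delta functions at $x_j$, and gives the following.

\begin{result}
Under the assumptions of Result \ref{res:main},
\begin{equation}
 \lim_{\eps\to0}L\,{\bf K}_j=-\nabla_{x_j}\sum_{k\ne j}W_{jk}(|x_j-x_k|)\,,
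\end{equation}
where
\begin{equation}\label{eq:W}
 W_{jk}(d)=\frac{\pi}{2d}\Big[\sigma_j\sigma_k(\beta-4)_+\,\e^{-m_Ad}-\frac{16}{\min(\beta,4)}\,\e^{-m_sd}\Big]\,.
\end{equation}
\end{result}

Neither the magnitudes of the charges nor their profiles enter Eq.\ \eqref{eq:W}. Opposite charges always attract. For like charges and $\beta>4$, the repulsive force is a positive multiple of
\[
 \frac{\beta-4}{4}-\frac{(1+m_sd)\,\e^{-m_sd}}{(1+m_Ad)\,\e^{-m_Ad}}\,,
\]
and the last fraction decreases strictly from $1$ to $0$ as $d$ grows. There are consequently three regimes for like charges:
\begin{itemize}
\item for $m_s\le\sqrt2\,m_A$ ($\beta\le4$), they attract at all distances;
\item for $\sqrt2\,m_A<m_s<2m_A$ ($4<\beta<8$), they attract below one critical distance and repel above it;
\item for $m_s\ge2m_A$ ($\beta\ge8$), they repel at all distances.
\end{itemize}
For weak charges at large separation, Ref.\ \cite{FL} places the boundary between attraction and repulsion at $m_s=m_A$. There is no conflict between the two statements, since here the charges are strong and $\eps\to0$ is taken at fixed separation.

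\section{Conclusions}

Global and local screening in the Abelian Higgs model have been established for bounded, compactly supported sources of any strength. The screened state is the unique ground state, and its potential outside the source is bounded independently of the charge.

In the point limit, a source keeps its charge if $|q|\le2\pi/e$ and loses all of it otherwise. The oscillating point-charge solutions considered in Refs.\ \cite{IO,FL} are therefore not limits of the ground states of such sources. What remains of a supercritical source is logarithmically small, and the leading force between such sources depends only on the masses, the positions and the signs of the charges.

All of this concerns the classical theory. We have not determined the prefactor of $\alpha_j$ for $\beta<4$, nor the crossover in which $\kappa\to1/2$ and $\eps\to0$ together.

\appendix

\section{Existence of the nodeless solution}\label{app:exist}

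For $g\in1+H^1(\R^3)$ let $J[g]=\sup_{u\in C_c^\infty}\cS[g,u]$, with $\cS$ from Eq.\ \eqref{eq:S}. Then $J[1]<\infty$ and $J[g]\ge\int(|\nabla g|^2+V(g))$. Replacing $g$ by $\max(|g|,1)$ increases none of the terms of $\cS$, so a minimising sequence can be chosen with $g\ge1$. As $V(g)\ge\beta(g-1)^2$ for $g\ge1$, this sequence is bounded in $1+H^1$. Each $\cS[\,\cdot\,,u]$ is weakly lower semicontinuous, by Rellich's theorem and Fatou's lemma, and hence so is $J$. Thus $J$ has a minimiser $f\ge1$ in $1+H^1$.

Let $g=f+s\varphi$, with $\varphi\in C_c^\infty$ and $s$ small. The operator $-\Delta+2g^2$ from $H^1$ to $H^{-1}$ is positive and invertible, and depends smoothly on $s$. We have
\[
 J[g]=\int\big(|\nabla g|^2+V(g)\big)+\frac12\big\langle\rho,(-\Delta+2g^2)^{-1}\rho\big\rangle\,.
\]
Define $a\in H^1$ by Eq.\ \eqref{eq:a}. The vanishing of $\d J/\d s$ at $s=0$ is then the weak form of Eq.\ \eqref{eq:f}.

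The weak maximum principle gives $|a|\le G_{m_A}*|\rho|$, so $a$ is bounded. Testing Eq.\ \eqref{eq:f} with $(h-M)_+$, where $M=\sqrt{2/\beta}\,\sup|a|$, gives $h\le M$. Hence $\Delta a$ and $\Delta h$ lie in $L^2\cap L^\infty$. This yields the required regularity, and also $a,h\in H^2$, so that both tend to zero at infinity.

\section{Estimates near a supercritical source}\label{app:neck}

We prove Eq.\ \eqref{eq:round}, in the notation of Sec.\ \ref{ssec:super}.

\paragraph{Decay of the fields.} For $r>\eps$, the function $r\bar a_j$ is bounded and convex in $r$, because $a_j$ is subharmonic. Hence $\bar\cA'\le0$. Together with Harnack's inequality this gives $\bar\cA\le P\le C\bar\cA$. Eqs.\ \eqref{eq:lower} and \eqref{eq:exactflow} now imply $P'\le-\gamma P/t$ for some $\gamma\in(0,1/4]$. Therefore $\cA\le Ct^{-\gamma}$ and $|ra|\le C(t^{-\gamma}+r)$.

Let $\cF_1=M(t^{-\gamma}+r)$, with $M$ large. Then $\cF\le\cF_1$ at $t=1$ and at $r=r_0$. Since $\cD r=0$, we have $\cD\cF_1\le Mt^{-3\gamma}$. At a positive interior maximum of $\cF-\cF_1$ we would have $r+|ra|\le C\cF/M$, and so
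\[
 \cD\cF\ge\frac\beta4\cF^3\ge\frac\beta4M^3t^{-3\gamma}>\cD\cF_1\,,
\]
which is impossible. Thus $\cF\le\cF_1$, and both $U=\cA$ and $U=\cF$ satisfy
\begin{equation}\label{eq:omega}
 \cD U=\omega U\,,\qquad|\omega|\le C(\theta+r^2)\,.
\end{equation}
Choose $T$ and $r_1\le r_0$, independent of $\eps$, such that $|\omega|<1/4$ for $t\ge T$, $r\le r_1$. Note also that $|\omega|\le C\theta$ for $t\le t_2$.

\paragraph{The radial derivative.} The bounded function $z=\bar U'/\bar U$ obeys
\begin{equation}\label{eq:ric}
 z'=(1-z)z+\omega_0\,,\qquad\omega_0=\overline{\omega U}/\bar U\,.
\end{equation}
We claim that $z\le1/2$ on $[T,t_2]$. For $U=\cA$ we already know that $z\le0$. For $U=\cF$, suppose that $z>1/2$ at some point of this interval. Since $z'>0$ whenever $z=1/2$, the inequality persists up to $r=r_1$. By Eq.\ \eqref{eq:lower}, the value of $\bar\cF$ at $r=r_1$ is then at least $cL^{-1/2}(r_1L^2)^{1/2}=c\sqrt{r_1L}$. For small $\eps$ this contradicts $\cF\le C$.

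Now regard Eq.\ \eqref{eq:ric} as a linear equation for $z$ with coefficient $1-z\ge1/2$, and integrate it backwards from $t_2$. This gives $|z|\le C\e^{-(t_2-t)/2}+C\theta$. For $t\le t_3$ the exponential is at most $L^{-1/2}\le\theta$. Hence $|z|\le C\theta$ on $[T,t_3]$.

\paragraph{The angular dependence.} The function $v=U/\bar U-1$ is bounded, has zero mean, and satisfies
\[
 \partial_t^2v+(2z-1)\partial_tv+\Delta_{S^2}v=(\omega-\omega_0)(1+v)\,.
\]
The lowest nonzero eigenvalue of $-\Delta_{S^2}$ is $2$. Therefore $\nu=\overline{v^2}$ obeys, on $[T,t_3]$,
\[
 \nu''+(2z-1)\nu'\ge4\nu-C\theta\sqrt\nu\ge3\nu-C\theta^2\,.
\]
Increase $T$ so that $|2z-1|\le3/2$, and let $\nu_1=M(\theta^2+\e^{t-t_3})$. For $T$ large,
\[
 \nu_1''+(2z-1)\nu_1'\le3\nu_1-M\theta^2\,.
\]
For $M$ large, $\nu_1\ge\nu$ at both ends of the interval, and the maximum principle gives $\nu\le\nu_1$ throughout. For $t\le t_4$ we have $\e^{t-t_3}\le1/L\le\theta^2$, so $\nu\le C\theta^2$. This completes the proof of Eq.\ \eqref{eq:round}.

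\section{Asymptotic solution of the flow equations}\label{app:flow}

In terms of $u=X/Y$, Eqs.\ \eqref{eq:flow} read
\begin{equation}\label{eq:u}
 (\log u)'=Y\big[\beta-4-2u+O(\theta)(1+u)\big]\,,\qquad(1/Y)'=\beta-2u+O(\theta)(1+u)\,.
\end{equation}
From Sec.\ \ref{ssec:super} we know that $Y\ge c/t$. We also know that at any fixed $t\ge T$ both $X$ and $Y$ lie between positive constants independent of $\eps$.

Let $u_*=(\beta-4)_+/2$ and $\delta>0$. There is a $T_\delta$ with the following property: if $t\ge T_\delta$ and $|u-u_*|\ge\delta$, then $(\log u)'$ has the sign of $u_*-u$, and its modulus is at least $\delta Y\ge c\delta/t$. Since $\int\d t/t$ diverges, $u$ enters the set $|u-u_*|\le\delta$ by a value of $t$ independent of $\eps$, and remains there. Hence $u$ is bounded and $u=u_*+o(1)$.

The second of Eqs.\ \eqref{eq:u} now gives $(1/Y)'=b+o(1)$, which is the stated law for $Y$. It remains to determine $X=uY$.

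For $\beta>4$, the law for $X$ follows at once from $u\to(\beta-4)/2$.

For $\beta=4$ we have $(1/u)'=2Y+O(\theta Y)(1+1/u)$, and $\theta Y=O(t^{-1-2\gamma})$ is integrable. Gronwall's inequality gives $1/u=O(\log t)$, so the whole error term is integrable. Therefore
\[
 \frac1u=2\int_T^tY\,\d t'+O(1)=\Big[\frac12+o(1)\Big]\log t\,,\qquad X=\frac{1+o(1)}{2t\log t}\,.
\]

For $\beta<4$ we have $(\log u)'=[\beta-4+o(1)]/(\beta t)$, so $u\le Ct^{-\delta}$ for some $\delta\in(0,2\gamma]$. Then $1/Y=\beta t+O(t^{1-\delta})$, and
\[
 (\log X)'=-\frac{4}{\beta t}+O(t^{-1-\delta})\,.
\]
Integration gives $X\asymp t^{-4/\beta}$, and Eq.\ \eqref{eq:laws} is proved.

\end{document}
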